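\documentclass[letterpaper,11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV=13]{typearea}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lp}{\mathfrak{L}_{\mathfrak{p}}}

\begin{document}
\title{PushTASEP in inhomogeneous space via row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov proved that the height function of the PushTASEP with site-dependent
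rates, started from the step configuration and observed along a down-right
path, is distributed as the left edge of an explicit determinantal point
process. We give a short self-contained proof which uses no symmetric
functions, no RSK correspondence, and no two-dimensional dynamics. Pushing acts
as a row operation on a certain finite determinant, so this determinant is a
martingale. Further row operations identify its initial value with a gap
probability of the point process. We also give a short proof of the
Tracy--Widom asymptotics. It applies to arbitrary positive rates, provided only
that the fluctuation scale tends to infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}

The PushTASEP goes back to Spitzer \cite{Spitzer}. In homogeneous space it is
solved by determinantal formulas \cite{BF08}, \cite{DW}. Petrov \cite{Petrov}
and Assiotis \cite{Assiotis20} independently discovered that it remains
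determinantal when the jump rate is an arbitrary function of the site. The main
theorem of \cite{Petrov} gives the joint law of the height function along any
down-right path in space-time. Limit shape and fluctuation results are deduced
from it.

The proof in \cite{Petrov} realizes the PushTASEP as a projection of a dynamics
on interlacing arrays. It then uses the theorem of Borodin and Ferrari
\cite{BF14} that this dynamics produces Schur processes, the theorem of
Okounkov and Reshetikhin \cite{OR} that gives their correlation kernel, and a
particle-hole transformation. The two other routes indicated in \cite{Petrov},
through column RSK insertion and through the stochastic six vertex model, also
pass through Schur processes.

Here we work with the particles of the PushTASEP only. The proof has two steps.
\begin{enumerate}
\item Give each of the first $n$ particles its own observation time and its own
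barrier. The probability that every particle is still behind its barrier when
observed is an $n\times n$ determinant, by a martingale argument
(Proposition~\ref{prop:barriers}).
\item The corresponding minor of the kernel reduces to the same determinant by
row operations (Proposition~\ref{prop:minor}).
\end{enumerate}
The tools are Dynkin's formula, the residue theorem, and finite determinants.
Neither step involves transition probabilities, sums over configurations, or
the inversion of a matrix.

\begin{remark}[Earlier work]
The determinant in the first step is of the type introduced by Sch\"utz
\cite{Schutz}, and the cancellation between its adjacent rows is his mechanism.
Borodin and Ferrari \cite{BF08} applied it to pushing dynamics, and handled
space-like paths by discarding particles once they have been observed, as we do.
The closest work in inhomogeneous space is by Assiotis \cite{Assiotis20},
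\cite{Assiotis23}. He uses the same one-particle eigenfunctions, and in
\cite{Assiotis23} derives transition probabilities of the PushTASEP from
intertwining relations. For related models, determinants in which each particle
has its own time appear in \cite{PPS}, and determinantal multipoint
distribution functions appear in \cite{IMS}. Nica, Quastel, and Remenik
\cite{NQR} proved a Fredholm determinant formula for TASEP by checking the
backward equation. Our contribution is to apply the backward equation to a
finite determinant containing all the barriers at once, and to match it with
the kernel of \cite{Petrov} directly.
\end{remark}

Statement numbers in \cite{Petrov} refer to the arXiv version.

\subsection{PushTASEP in inhomogeneous space}

Let $\xi_1,\xi_2,\ldots$ be rates lying in a compact subset of $(0,\infty)$.
Particles occupy sites $\xx_1(t)<\xx_2(t)<\ldots$ of $\ZZ_{\ge1}$, and start
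from the \emph{step configuration} $\xx_m(0)=m$. A particle at site $x$ moves
to $x+1$ at rate $\xi_x$. If it lands on the next particle, that one is
immediately moved one step to the right, and so on. A particle never affects
those to its left, so the first $n$ particles form a Markov chain with bounded
rates. The \emph{height function} is
\begin{equation*}
h(t,N):=\#\{m\colon \xx_m(t)\le N\},\qquad t\in\RR_{\ge0},\quad N\in\ZZ_{\ge0}.
\end{equation*}
Its law depends only on $\xi_1,\ldots,\xi_N$, which may be any positive numbers.

\subsection{Determinantal structure}

A \emph{down-right path} is a sequence $\mathfrak{p}=\{(t_i,N_i)\}_{i=1}^r$ of
distinct points with $0\le t_1\le\ldots\le t_r$ and $N_1\ge\ldots\ge N_r\ge0$.
On $\mathcal{X}:=\{1,\ldots,r\}\times\ZZ$ consider the kernel
\begin{equation}\label{eq:K}
K(i,x;j,x'):=\one_{i=j}\one_{x=x'}
-\frac{1}{(2\pi\ii)^2}\oint\!\oint\frac{dz\,dw}{z-w}\,
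\frac{w^{x'+N_j}}{z^{x+N_i+1}}\,e^{t_iz-t_jw}\,
\frac{\prod_{a=1}^{N_i}(z-\xi_a)}{\prod_{a=1}^{N_j}(w-\xi_a)}.
\end{equation}
Both contours are counterclockwise circles centered at $0$, and all the $\xi_a$
lie inside the $w$ circle. We take $|z|>|w|$ if $i\le j$, and $|z|<|w|$ if
$i>j$.\footnote{This is the nesting of \cite[Section 2.4]{Petrov}. In
\cite[(1.4)]{Petrov} the two cases are written as $t_i\le t_j$ and $t_i>t_j$,
which is the same unless times coincide. Ties must be broken by the order along
the path: otherwise, for the path $(0,2),(0,1)$, the correlation function at
the two points $(1,-1)$, $(2,-1)$ of $\mathcal{X}$ would equal $-1$.}
For a finite set $Y$ we write $K_Y$ for the restriction of a kernel $K$ to
$Y\times Y$.

\begin{definition}
Let $\Lp$ be the random subset of $\mathcal{X}$ such that
$\PP(Y\subset\Lp)=\det K_Y$ for all finite $Y\subset\mathcal{X}$. Put
$\widehat\ell(t_i,N_i):=\inf\{x\colon (i,x)\in\Lp\}$.
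\end{definition}

The existence of $\Lp$ is a known fact that does not involve the PushTASEP. To
avoid quoting it from the theory of Schur processes, we prove it in
Appendix~\ref{app:existence}.

\begin{theorem}[{\cite[Theorem 1.6]{Petrov}}]\label{thm:main}
For every down-right path, the $\widehat\ell(t_i,N_i)$ are almost surely
finite, and
\begin{equation*}
\bigl\{h(t_i,N_i)\bigr\}_{i=1}^r\stackrel{d}{=}
\bigl\{N_i+\widehat\ell(t_i,N_i)\bigr\}_{i=1}^r .
\end{equation*}
\end{theorem}

\subsection{Limit shape and asymptotic fluctuations}

Let $0<t<\sum_{a\le N}\xi_a^{-1}$. By monotonicity, the first equation below
has a unique solution $\rho>0$. The other two define $\mu$ and $\sigma$:
\begin{equation}\label{eq:parameters}
t=\sum_{a=1}^N\frac{\xi_a}{(\xi_a+\rho)^2},\qquad
\mu:=\sum_{a=1}^N\frac{\rho^2}{(\xi_a+\rho)^2},\qquad
\sigma^3:=\sum_{a=1}^N\frac{\rho^2\xi_a}{(\xi_a+\rho)^3}.
\end{equation}
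Let $F_{GUE}$ be the GUE Tracy--Widom distribution function \cite{TW}.

\begin{theorem}\label{thm:TW}
Let $t$, $N$, and the rates vary in any way such that
$0<t<\sum_{a\le N}\xi_a^{-1}$ and $\sigma\to\infty$. Then
\begin{equation*}
\PP\bigl(h(t,N)>\mu-\alpha\sigma\bigr)\to F_{GUE}(\alpha),\qquad\alpha\in\RR.
\end{equation*}
\end{theorem}

Unlike in \cite[Section 3.4]{Petrov}, no uniform bounds on the rates or on
$t/N$ are needed. To recover the macroscopic statements, fix $\eta>0$ and a
function $\boldsymbol\xi$ on $[0,\eta]$ with values in a compact subset of
$(0,\infty)$. Put $\tau_e:=\int_0^\eta dy/\boldsymbol\xi(y)$. For
$0<\tau<\tau_e$ define positive numbers $\rho_*,\mathfrak{h},\mathfrak{d}$ by
\begin{equation}\label{eq:macro}
\tau=\int_0^\eta\frac{\boldsymbol\xi(y)\,dy}{(\boldsymbol\xi(y)+\rho_*)^2},\qquad
\mathfrak{h}=\int_0^\eta\frac{\rho_*^2\,dy}{(\boldsymbol\xi(y)+\rho_*)^2},\qquad
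\mathfrak{d}^3=\int_0^\eta
\frac{\rho_*^2\,\boldsymbol\xi(y)\,dy}{(\boldsymbol\xi(y)+\rho_*)^3}.
\end{equation}
(In the notation of \cite{Petrov}, $\rho_*=-\mathfrak{z}$.) For $\tau\ge\tau_e$
put $\mathfrak{h}=0$.

\begin{corollary}[{\cite[Theorems 1.13 and 1.14]{Petrov}}]\label{cor:macro}
Let $\boldsymbol\xi$ have bounded variation, which includes the piecewise $C^1$
case considered in \cite{Petrov}. Let $\xi_a=\boldsymbol\xi(a/L)$ for
$a\le\eta L$, and let $L\to\infty$. Then
$L^{-1}h(\tau L,\lfloor\eta L\rfloor)\to\mathfrak{h}$ in probability for every
$\tau>0$. If $0<\tau<\tau_e$, then
\begin{equation*}
\PP\left(\frac{h(\tau L,\lfloor\eta L\rfloor)-L\mathfrak{h}}
{\mathfrak{d}L^{1/3}}>-\alpha\right)\to F_{GUE}(\alpha),\qquad\alpha\in\RR.
\end{equation*}
\end{corollary}

\subsection{Outline}

Section~\ref{sec:structure} proves Theorem~\ref{thm:main}.
Section~\ref{sec:asymptotics} proves Theorem~\ref{thm:TW} and
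Corollary~\ref{cor:macro}. Appendix~\ref{app:existence} constructs $\Lp$.

\section{Martingales and inhomogeneous PushTASEP}\label{sec:structure}

\subsection{One-particle functions}

Let $\Gamma$ be a counterclockwise circle with all the $\xi_a$ inside and $0$
outside. For $d\in\ZZ$ set
\begin{equation*}
F_{t,N}(w):=e^{tw}\prod_{a=1}^N\Bigl(1-\frac{w}{\xi_a}\Bigr),\qquad
g_{t,N}(d):=-\frac1{2\pi\ii}\oint_\Gamma\frac{w^{d-1}\,dw}{F_{t,N}(w)}.
\end{equation*}
Fix observation times and integer barriers
\begin{equation}\label{eq:order}
s_1\ge\ldots\ge s_n\ge0,\qquad 0\le M_1\le\ldots\le M_n,
\end{equation}
and for $m\ge0$, $1\le k\le n$, $x\in\ZZ_{\ge1}$ define
\begin{equation*}
\varphi_{m,k}(s,x):=-\frac1{2\pi\ii}\oint_\Gamma
w^{k-m-1}\,\frac{F_{s,x-1}(w)}{F_{s_k,M_k}(w)}\,dw .
\end{equation*}
Multiplying the integrand by $w$ lowers $m$ by one. Therefore
\begin{equation}\label{eq:relations}
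\partial_s\varphi_{m,k}(s,x)=\varphi_{m-1,k}(s,x),\qquad
\varphi_{m,k}(s,x+1)=\varphi_{m,k}(s,x)-\xi_x^{-1}\varphi_{m-1,k}(s,x).
\end{equation}

\subsection{A determinantal martingale}

For $1\le l\le n$ and positive integers $\vec x=(x_1,x_2,\ldots)$, not
necessarily distinct, put
\begin{equation*}
D_l(s,\vec x):=\det\bigl[\varphi_{m,k}(s,x_m)\bigr]_{m,k=1}^l,\qquad D_0:=1.
\end{equation*}

\begin{lemma}\label{lem:terminal}
Let $x_1<\ldots<x_l$. If $x_l>M_l$, then $D_l(s,\vec x)=0$ for all $s$. If
$x_l\le M_l$, then $D_l(s_l,\vec x)=D_{l-1}(s_l,\vec x)$.
\end{lemma}
\begin{proof}
If $x_l>M_l$, then $F_{s,x_l-1}/F_{s_k,M_k}$ is entire for all $k\le l$, so the
last row vanishes.

Let $x_l\le M_l$ and $s=s_l$. The integrand of the $m$-th entry of the last
column is
\begin{equation*}
w^{l-m-1}\prod_{a=x_m}^{M_l}(1-w/\xi_a)^{-1}.
\end{equation*}
Since $x_m\le M_l-(l-m)$, the product has at least $l-m+1$ factors, and the
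integrand is $O(w^{-2})$ at infinity. The entry thus equals the residue at
$w=0$, which is $\one_{m=l}$.
\end{proof}

\begin{lemma}\label{lem:martingale}
The process $D_l(s,\xx(s))$, $s\ge0$, is a martingale.
\end{lemma}
\begin{proof}
Let $e_j$ be the $j$-th unit vector. If $x_j=x_{j-1}$, then by
\eqref{eq:relations} the move $\vec x\mapsto\vec x+e_j$ subtracts a multiple of
row $j-1$ from row $j$, and does not change $D_l$. A jump of particle $m$
consists of the move $\vec x\mapsto\vec x+e_m$ followed by pushes, and each push
is a move of the kind just described. Hence the generator $\mathcal{L}$ of the
PushTASEP acts on $D_l$ as if there were no pushing:
\begin{equation*}
\mathcal{L}D_l(s,\vec x)=\sum_{m=1}^l\xi_{x_m}
\bigl(D_l(s,\vec x+e_m)-D_l(s,\vec x)\bigr).
\end{equation*}
By \eqref{eq:relations}, the $m$-th term is minus the determinant in which row
$m$ is differentiated in $s$. So $(\partial_s+\mathcal{L})D_l=0$. Dynkin's
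formula applies because, by Lemma~\ref{lem:terminal}, $D_l$ vanishes outside a
finite set of configurations $x_1<\ldots<x_l$.
\end{proof}

\begin{proposition}\label{prop:barriers}
Under \eqref{eq:order},
\begin{equation*}
\PP\bigl(\xx_k(s_k)\le M_k\textnormal{ for }k=1,\ldots,n\bigr)
=\det\bigl[g_{s_k,M_k}(k-m)\bigr]_{m,k=1}^n .
\end{equation*}
\end{proposition}
\begin{proof}
Put $s_{n+1}:=0$, and let $E_l$ be the event that $\xx_k(s_k)\le M_k$ for
$l<k\le n$. This event is determined by time $s_{l+1}$. By
Lemma~\ref{lem:martingale} and then Lemma~\ref{lem:terminal},
\begin{equation*}
\EE\bigl[\one_{E_l}D_l(s_{l+1},\xx(s_{l+1}))\bigr]
=\EE\bigl[\one_{E_l}D_l(s_l,\xx(s_l))\bigr]
=\EE\bigl[\one_{E_{l-1}}D_{l-1}(s_l,\xx(s_l))\bigr].
\end{equation*}
Taking $l=n,\ldots,1$ in turn gives $D_n(0,\xx(0))=\PP(E_0)$.

Since $\xx_m(0)=m$, the integrands in row $m$ of $D_n(0,\xx(0))$ depend on $m$
through the factor $w^{-m}F_{0,m-1}(w)$. This factor is $w^{-m}$ plus a linear
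combination of $w^{-1},\ldots,w^{-(m-1)}$. Row operations replace it by
$w^{-m}$, which gives the stated determinant.
\end{proof}

\subsection{Minors of the correlation kernel}

Fix a down-right path, and abbreviate $F_i:=F_{t_i,N_i}$, $g_i:=g_{t_i,N_i}$.
In the rest of this section we shift coordinates, and write $(i,m)$ for the
point of the $i$-th copy of $\ZZ$ with $x=m-1-N_i$. After conjugation by the
constants $\prod_{a\le N_i}(-\xi_a)$, which does not affect principal minors,
$\one-K$ becomes
\begin{equation}\label{eq:G}
G(i,m;j,k)=\frac1{(2\pi\ii)^2}\oint\!\oint\frac{dz\,dw}{z-w}\,
\frac{w^{k-1}}{z^m}\,\frac{F_i(z)}{F_j(w)}.
\end{equation}
Given $y_1,\ldots,y_r\in\ZZ_{\ge0}$, put $n:=\max_iy_i$ and
\begin{equation*}
Y:=\{(i,m)\colon1\le m\le y_i\},\qquad
J(k):=\max\{i\colon y_i\ge k\},\quad 1\le k\le n.
\end{equation*}

\begin{proposition}\label{prop:minor}
We have $\det(\one-K)_Y=\det\bigl[g_{J(k)}(k-m)\bigr]_{m,k=1}^n$.
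\end{proposition}
\begin{proof}
Let $[z^d]$ denote the coefficient of $z^d$ in the expansion at $0$. For
$m,k\ge1$ we claim that
\begin{equation}\label{eq:G_coefficient}
G(i,m;j,k)=[z^{m-1}]\,F_i(z)\left(\frac1{2\pi\ii}\oint_\Gamma
\frac{w^{k-1}\,dw}{(z-w)F_j(w)}-\one_{i>j}\frac{z^{k-1}}{F_j(z)}\right).
\end{equation}
If $i>j$, make the $z$ circle small and then shrink the $w$ contour to
$\Gamma$. The pole at $w=z$ gives the last term. If $i\le j$, shrink the $w$
contour to $\Gamma$ and then make the $z$ circle small. The residue at $z=w$ is
$w^{k-m-1}F_i(w)/F_j(w)$. Its integral over $\Gamma$ vanishes, since
$N_i\ge N_j$ makes $F_i/F_j$ entire. This proves \eqref{eq:G_coefficient}.

As $F_i(0)=1$, multiplication by $F_i(z)$ in \eqref{eq:G_coefficient} is a
unitriangular operation on the rows $(i,1),\ldots,(i,y_i)$. We may therefore
drop this factor, and compute the determinant of the $Y\times Y$ matrix with
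entries
\begin{equation}\label{eq:reduced}
g_j(k-m)-\one_{i>j}\,b_j(m-k),\qquad b_j(d):=[z^d]\frac1{F_j(z)}.
\end{equation}
Note that $b_j(0)=1$, and $b_j(d)=0$ for $d<0$.

Call the indices $(J(k),k)$ \emph{last}. In a last column $(j,k)$ the second
term of \eqref{eq:reduced} vanishes. Indeed, $b_j(m-k)\ne0$ implies
$y_i\ge m\ge k$, and so $i\le J(k)=j$. Thus the entries of this column are
$g_{J(k)}(k-m)$, and do not depend on $i$.

From each non-last row $(i,m)$ subtract the original row $(i^+,m)$, where $i^+$
is the smallest index greater than $i$ with $(i^+,m)\in Y$. This operation is
again unitriangular. The new row vanishes in all last columns, and its general
entry is
\begin{equation*}
\one_{i\le j<i^+}\,b_j(m-k).
\end{equation*}
This is $0$ for $k>m$. For $k=m$ it is $\one_{i=j}$, by the choice of $i^+$.
So the matrix is now block triangular, and its non-last block is unitriangular.
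The remaining block is $[g_{J(k)}(k-m)]_{m,k=1}^n$.
\end{proof}

\subsection{From martingales to determinantal structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i=j$, interchanging the contours in \eqref{eq:G} produces the residue term
$\one_{m=k}$. In the shifted coordinates we thus have
\begin{equation}\label{eq:K_diagonal}
K(i,m;i,k)=\frac1{(2\pi\ii)^2}\oint\!\oint_{|z|<|w|}\frac{dz\,dw}{w-z}\,
\frac{w^{k-1}}{z^m}\,\frac{F_i(z)}{F_i(w)}.
\end{equation}
For $m\le0$ the $z$ integral vanishes, so almost surely $\Lp$ has no points
with $m\le0$. By inclusion-exclusion,
\begin{equation}\label{eq:gap}
\PP\bigl(N_i+\widehat\ell(t_i,N_i)\ge y_i\text{ for all }i\bigr)
=\PP(\Lp\cap Y=\varnothing)=\det(\one-K)_Y .
\end{equation}

On the other hand, $h(t_i,N_i)\ge y_i$ for all $i$ if and only if
$\xx_k(t_i)\le N_i$ for all $(i,k)\in Y$. Particles move only to the right, so
for each $k$ the condition with $i=J(k)$ implies the others. Since $J$ is
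nonincreasing, $s_k:=t_{J(k)}$ and $M_k:=N_{J(k)}$ satisfy \eqref{eq:order}.
Propositions~\ref{prop:barriers} and~\ref{prop:minor} now give
\begin{equation}\label{eq:height_law}
\PP\bigl(h(t_i,N_i)\ge y_i\text{ for all }i\bigr)=\det(\one-K)_Y .
\end{equation}
The probabilities in \eqref{eq:gap} and \eqref{eq:height_law} determine laws on
$(\ZZ_{\ge0}\cup\{\infty\})^r$, so the two laws coincide. In particular, the
$\widehat\ell(t_i,N_i)$ are almost surely finite.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

As in \cite[Section 3]{Petrov}, we integrate over a circle and a vertical line,
and estimate the contribution of each site separately. We move both contours
off the double critical point by $1/\sigma$, a standard device. Elementary
inequalities then give an integrable bound along the whole of each contour, and
no splitting into regions is needed.

\subsection{Rewriting the kernel}

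Fix $\alpha\in\RR$, assume $\sigma\ge2$, and put $\varepsilon:=1/\sigma$. In
terms of $p_a:=\rho/(\xi_a+\rho)\in(0,1)$ and $q_a:=1-p_a$, the relations
\eqref{eq:parameters} read
\begin{equation*}
t\rho=\sum_ap_aq_a,\qquad\mu=\sum_ap_a^2,\qquad\sigma^3=\sum_ap_a^2q_a .
\end{equation*}
Both $\mu$ and $N-\mu$ are at least $\sigma^3$. Hence
$y:=\lfloor\mu-\alpha\sigma\rfloor+1$ satisfies $y/\sigma\to\infty$, and
$y\le N$ for large $\sigma$. Using principal branches of the powers, set
\begin{equation*}
f(Z):=\prod_{a=1}^Nf_{p_a}(Z),\qquad
f_p(Z):=(q+pZ)\,e^{-pq(Z-1)}Z^{-p^2},\quad q=1-p.
\end{equation*}
Then $F_{t,N}(-\rho Z)$ is a constant multiple of $Z^\mu f(Z)$. Substitute
$z=-\rho Z$, $w=-\rho W$ in \eqref{eq:K_diagonal}, and drop the conjugation
factor $(-\rho)^{k-m}$. Formula \eqref{eq:height_law} with $r=1$ becomes
\begin{gather}
\PP\bigl(h(t,N)>\mu-\alpha\sigma\bigr)=\det(\one-\widehat K)_{\{1,\ldots,y\}},
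\label{eq:one_point}\\
\widehat K(m,k):=\frac1{(2\pi\ii)^2}\oint\!\oint
\frac{f(Z)}{f(W)}\,\frac{Z^{\mu-m}}{W^{\mu-k}}\,\frac{dZ\,dW}{W(W-Z)}.\notag
\end{gather}
For $1\le k\le N$ the poles in $W$ are $Z$ and the negative numbers $-q_a/p_a$,
and the integrand is $O(|W|^{-2})$ at infinity in the half-plane
$\operatorname{Re}W\le2$. We may therefore open the $W$ circle into an upward
vertical line, and use the contours
\begin{equation}\label{eq:contours}
Z(s)=(1-\varepsilon)e^{\ii\varepsilon s},\quad|s|<\pi\sigma;\qquad
W(s')=(1+\varepsilon)(1+\ii\varepsilon s'),\quad s'\in\RR.
\end{equation}

\subsection{Estimation on contours}

\begin{lemma}\label{lem:estimates}
As $\sigma\to\infty$, we have $f(1+\varepsilon\zeta)\to e^{-\zeta^3/3}$ locally
uniformly in $\zeta\in\mathbb{C}$. On the contours \eqref{eq:contours},
\begin{equation*}
|f(Z(s))|\le f(1-\varepsilon)\,e^{-s^2/5},\qquad
|f(W(s'))|\ge f(1+\varepsilon)\,(1+\varepsilon^2s'^2)^{\sigma^2/2}.
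\end{equation*}
\end{lemma}
\begin{proof}
We have $f_p(1)=1$ and
\begin{equation*}
\frac{f_p'(Z)}{f_p(Z)}=\frac{p}{q+pZ}-pq-\frac{p^2}{Z}
=-\frac{p^2q\,(Z-1)^2}{Z(q+pZ)}.
\end{equation*}
Summing over the sites gives
$\partial_\zeta\log f(1+\varepsilon\zeta)=-\zeta^2(1+O(\varepsilon|\zeta|))$,
with an absolute constant for $\varepsilon|\zeta|\le\frac12$. This proves the
convergence.

Let $R=1-\varepsilon$ and $\theta=\varepsilon s$. We have
$|q+pRe^{\ii\theta}|^2=(1-p\varepsilon)^2-2pqR(1-\cos\theta)$. The inequality
$\log(1-x)\le-x$ gives
\begin{equation*}
\log\frac{|f_p(Re^{\ii\theta})|}{f_p(R)}
\le-pqR(1-\cos\theta)\bigl((1-p\varepsilon)^{-2}-1\bigr)
\le-2R\varepsilon\,p^2q\,(1-\cos\theta).
\end{equation*}
Sum over the sites, and use $2R\ge1$ and $1-\cos\theta\ge\theta^2/5$ for
$|\theta|\le\pi$. This is the first bound.

Now let $R=1+\varepsilon$, $\theta=\varepsilon s'$, and
$\beta:=pR/(q+pR)\in(0,1)$. By Bernoulli's inequality,
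\begin{equation*}
\frac{|f_p(R(1+\ii\theta))|^2}{f_p(R)^2}
=\frac{1+\beta^2\theta^2}{(1+\theta^2)^{p^2}}\ge(1+\theta^2)^{\beta^2-p^2}.
\end{equation*}
Here
$\beta^2-p^2\ge2p(\beta-p)=2\varepsilon p^2q/(1+p\varepsilon)\ge\varepsilon p^2q$.
The product over the sites gives the second bound.
\end{proof}

\subsection{Airy kernel}

Put $\zeta=-1+\ii s$ and $\omega=1+\ii s'$. The Airy function is
$\mathsf{Ai}(v)=\frac1{2\pi}\int_\RR e^{\omega^3/3-v\omega}ds'$, and
$(\omega-\zeta)^{-1}=\int_0^\infty e^{-\lambda(\omega-\zeta)}d\lambda$. So the
Airy kernel can be written as
\begin{equation}\label{eq:Airy}
\mathsf{A}(u,v):=\int_0^\infty\mathsf{Ai}(u+\lambda)\mathsf{Ai}(v+\lambda)\,d\lambda
=\frac1{4\pi^2}\iint_{\RR^2}
\frac{e^{\omega^3/3-\zeta^3/3+u\zeta-v\omega}}{\omega-\zeta}\,ds\,ds'.
\end{equation}
By definition \cite{TW},
\begin{equation}\label{eq:Fredholm}
F_{GUE}(\alpha)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(\alpha,\infty)^n}
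\det\bigl[\mathsf{A}(u_i,u_j)\bigr]_{i,j=1}^n\,du_1\ldots du_n .
\end{equation}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:TW}]
For $u>\alpha$ put $m(u):=y-\lfloor\sigma(u-\alpha)\rfloor$ and
$u_\sigma:=(\mu-m(u))/\sigma$, so that $|u_\sigma-u|\le2\varepsilon$. Let
$\mathsf{A}_\sigma(u,v):=\sigma\widehat K(m(u),m(v))$ if $m(u),m(v)\ge1$, and
$\mathsf{A}_\sigma(u,v):=0$ otherwise. For fixed $u,v$ the first case holds
once $\sigma$ is large. Expanded in principal minors, the determinant
\eqref{eq:one_point} is exactly the series \eqref{eq:Fredholm} with
$\mathsf{A}_\sigma$ in place of $\mathsf{A}$.

When $m(u),m(v)\ge1$, the parametrization \eqref{eq:contours} gives
\begin{equation*}
\mathsf{A}_\sigma(u,v)=\frac1{4\pi^2}\iint_{|s|<\pi\sigma}
\frac{f(Z)}{f(W)}\cdot\frac{Z^{\sigma u_\sigma}}{W^{\sigma v_\sigma}}\cdot
\frac{(1+\varepsilon)Z}{\sigma W(W-Z)}\,ds\,ds'.
\end{equation*}
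Since $\sigma(Z-1)\to\zeta$ and $\sigma(W-1)\to\omega$,
Lemma~\ref{lem:estimates} shows that the integrand converges pointwise to that
of \eqref{eq:Airy}.

The last fraction is at most $1$ in modulus, because $|W-Z|\ge2\varepsilon$.
Next, $(1-\varepsilon)^\sigma$ and $(1+\varepsilon)^{-\sigma}$ lie in
$[\frac14,\frac12]$, and $u_\sigma,v_\sigma\ge\alpha-1\ge-\sigma/2$ for large
$\sigma$. Hence
\begin{equation*}
|Z|^{\sigma u_\sigma}\le C2^{-u},\qquad
|W|^{-\sigma v_\sigma}\le C2^{-v}(1+\varepsilon^2s'^2)^{\sigma^2/4},
\end{equation*}
where $C$ denotes constants depending only on $\alpha$. By
Lemma~\ref{lem:estimates} and Bernoulli's inequality, the integrand is bounded
in modulus by
\begin{equation*}
C2^{-u-v}e^{-s^2/5}(1+\varepsilon^2s'^2)^{-\sigma^2/4}
\le C2^{-u-v}\,\frac{e^{-s^2/5}}{1+s'^2/4}.
\end{equation*}
Thus $|\mathsf{A}_\sigma(u,v)|\le C2^{-u-v}$, and
$\mathsf{A}_\sigma\to\mathsf{A}$ pointwise by dominated convergence. Hadamard's
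inequality gives
$|\det[\mathsf{A}_\sigma(u_i,u_j)]_{i,j=1}^n|\le n^{n/2}C^n\prod_i4^{-u_i}$, so
dominated convergence also applies to the series \eqref{eq:Fredholm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:macro}]
Let $0<\tau<\tau_e$, $t=\tau L$, and $N=\lfloor\eta L\rfloor$. View the sums in
\eqref{eq:parameters} and the integrals in \eqref{eq:macro} as functions of the
parameter $\rho$. By bounded variation, each sum equals $L$ times the
corresponding integral plus $O(1)$, uniformly on compact subsets of
$[0,\infty)$. The first integral has a strictly negative derivative. So for
large $L$ the solution $\rho$ exists, and $\rho=\rho_*+O(L^{-1})$. It follows
that $\mu=L\mathfrak{h}+O(1)$ and $\sigma^3=L\mathfrak{d}^3+O(1)$.
Theorem~\ref{thm:TW} and the continuity of $F_{GUE}$ give the fluctuation
result, and hence the limit shape for $\tau<\tau_e$. The case $\tau\ge\tau_e$
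follows because $h\ge0$ is nonincreasing in time, and $\mathfrak{h}\to0$ as
$\tau\uparrow\tau_e$.
\end{proof}

\appendix

\section{Existence of the point process}\label{app:existence}

We construct $\Lp$ as the set of holes of a family of nonintersecting paths.
This is the process of \cite{OR}, and the argument is a version of the
Eynard--Mehta computation \cite{EM}, cf.\ \cite{Johansson}, \cite{BR}. We use
the original coordinates $(i,x)$.

Identify a function $\Psi$ holomorphic in $\sup_a\xi_a<|z|<\infty$ with the
$\ZZ\times\ZZ$ matrix of its Laurent coefficients,
$\Psi(x,x'):=[z^{x-x'}]\Psi$. Products of functions correspond to products of
matrices. Put $(t_0,N_0):=(0,N_1)$, $(t_{r+1},N_{r+1}):=(t_r,0)$, and
\begin{equation*}
\Phi_i(z):=e^{t_iz}\prod_{a=1}^{N_i}(1-\xi_a/z),\qquad
Q(i,x;j,x'):=\one_{i>j}\,(\Phi_i/\Phi_j)(x,x').
\end{equation*}
Let $P$ be the projection onto negative powers of $z$. Expanding $(z-w)^{-1}$
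in \eqref{eq:K} as a geometric series gives
\begin{equation}\label{eq:K_operator}
K(i,x;j,x')=(\one+Q)(i,x;j,x')-(\Phi_iP\Phi_j^{-1})(x,x').
\end{equation}

\smallskip\noindent\emph{A probability measure.}
Each $T_i:=\Phi_i/\Phi_{i-1}$ is a product of factors $e^{tz}$ and
$(1-\xi/z)^{-1}$ with $t,\xi\ge0$. On any finite interval, such a factor is
unitriangular, and is a product of nonnegative bidiagonal matrices or a limit
of such products. Indeed, $e^{tz}=\lim_m(1+tz/m)^m$, and $(1-\xi/z)^{-1}$ is
the product of the elementary matrices $\one+\xi E_{x,x+1}$ in increasing order
of $x$. By the Cauchy--Binet formula, all minors of $T_i$ are nonnegative, and
its principal minors are at least $1$.

Let $I:=\{-n,\ldots,-1\}$. To a sequence $X=(X_1,\ldots,X_r)$ of $n$-element
subsets of $\ZZ$, viewed as a subset of $\mathcal{X}$, assign the weight
\begin{equation*}
\prod_{i=1}^{r+1}\det T_i(X_i,X_{i-1})\ge0,\qquad X_0=X_{r+1}=I.
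\end{equation*}
By Cauchy--Binet the total weight is $\det C$, where
$C:=(\Phi_{r+1}/\Phi_0)_I$. The constant sequence has weight at least $1$, so
we can normalize the weights to a probability measure $\PP_n$.

\smallskip\noindent\emph{Its holes.}
Fix a finite $Y\subset\mathcal{X}$, and let $\chi_i$ be the projection onto
$\{x\colon(i,x)\in Y\}$. Define a $Y\times I$ matrix and an $I\times Y$ matrix
by
\begin{equation*}
A(i,x;l):=(\Phi_i/\Phi_0)(x,l),\qquad B(l;j,x'):=(\Phi_{r+1}/\Phi_j)(l,x').
\end{equation*}
By Cauchy--Binet again, the weight of the event $X\cap Y=\varnothing$ is the
determinant of
\begin{equation*}
\bigl(T_{r+1}(\one-\chi_r)T_r\cdots(\one-\chi_1)T_1\bigr)_I
=C-BA+BQ_YA-\ldots=C-B(\one+Q_Y)^{-1}A.
\end{equation*}
The series terminates because $Q_Y$ is nilpotent. Using
$\det(\one-UV)=\det(\one-VU)$ and $\det(\one+Q_Y)=1$, we obtain
\begin{equation}\label{eq:holes}
\PP_n(X\cap Y=\varnothing)=\det\bigl(\one+Q_Y-AC^{-1}B\bigr).
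\end{equation}

\smallskip\noindent\emph{The kernel.}
For $(j,x')\in Y$ write $z^{x'}/\Phi_j=\psi_-+\psi_+$, where
$\psi_-:=P(z^{x'}/\Phi_j)$. The series $c:=\Phi_0\psi_-$ contains only negative
powers of $z$. It contains finitely many of them, because
$c=z^{x'}\Phi_0/\Phi_j-\Phi_0\psi_+$, and both $\Phi_0/\Phi_j$ and $\Phi_0$
contain finitely many negative powers. So for large $n$ we may view $c$ as a
vector indexed by $I$.

Since $\Phi_{r+1}$ is entire, $(\Phi_{r+1}/\Phi_0)\,c=\Phi_{r+1}\psi_-$ agrees
with $\Phi_{r+1}z^{x'}/\Phi_j$ in all negative powers. This says that $Cc$ is
the column $(j,x')$ of $B$. The same column of $AC^{-1}B$ is then $Ac$, with
entries $[z^x]\,\Phi_i\psi_-=(\Phi_iP\Phi_j^{-1})(x,x')$.

Comparing \eqref{eq:holes} with \eqref{eq:K_operator}, we see that
$\PP_n(Y\subset\mathcal{X}\setminus X)=\det K_Y$ for all large $n$. The space
$\{0,1\}^{\mathcal{X}}$ is compact, and any subsequential limit in law of
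$\mathcal{X}\setminus X$ as $n\to\infty$ is the required process $\Lp$. Its law
is unique by inclusion-exclusion.

\end{document}
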